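\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\fh{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\title{Long knot components in random planar tensor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The planar graphs of the multi-orientable tensor model are link diagrams, and their
straight faces are the knot components. We study these components when the degree is
left free. We prove that a uniform diagram with $n$ crossings has, with high
probability, a component of length at least $n^{3/4}/(\log n)^4$, and that in the local
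limit the component of the root has infinite mean length. When each component instead
carries a large fixed weight, all components have length $O(\log n)$ and the partition
function has the branched polymer exponent. The model thus has both a localized and a
delocalized regime.
\end{abstract}

\maketitle

\smallskip
{\small \noindent \textbf{Keywords.} 4-regular maps, straight faces, link diagrams,
intersecting loops, peeling}

\section{Introduction and motivation}

The Feynman graphs of a random tensor model are ordered by their \emph{degree}, which
governs the expansion in the inverse size of the tensor. Graphs of fixed degree were
classified and counted by Gur\u{a}u and Schaeffer~\cite{GS} for the colored model, and
by Fusy and Tanasa~\cite{FT} for the multi-orientable (MO) model. They are built from
finitely many schemes by inserting chains and melonic graphs, and melonic graphs are
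branched polymers~\cite{GR}. To see anything else, one has to let the degree grow with
the size.

The planar graphs of the MO model are a natural place to do so. As observed
in~\cite{FT}, they are the 4-regular planar maps, that is, link diagrams without the
over/under information. Their straight faces are the knot components. At fixed size,
summing over all degrees amounts to giving a weight $q$ to each component, where $q$
plays the part of the size of the tensor. This is the $O(q)$ matrix model for links of
Zinn-Justin~\cite{ZJ}. Expansions around $q=\infty$ have been studied order by order
in~\cite{FT,Fe,BCTV}.

At finite $q$ much less is known. Schaeffer and Zinn-Justin~\cite{SZ} predicted that the
components form a critical loop model for $q<2$, and derived from this their conjecture
on the number of knot diagrams ($q\to0$). The prediction supposes that components exist
at all scales. As far as we know, this has not been proved even for uniform diagrams
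($q=1$), and no polynomial lower bound on the longest component was available. The map
itself is well understood in that case, but the known bijections do not keep track of
the components.

In this paper we prove that long components do exist. A uniform diagram with $n$
crossings has a component of length at least $n^{3/4}/(\log n)^4$ with probability
tending to $1$ (Theorem~\ref{theo:long}). In the limit $n\to\infty$, the component of
the root has length at least $t$ with probability at least $t^{-1/3-o(1)}$
(Corollary~\ref{coro:root}). We also prove that this fails for every sufficiently large
fixed $q$: all components then have length $O(\log n)$, and the sum over all degrees
has the branched polymer exponent (Theorem~\ref{theo:short}). We do not obtain the
exponent conjectured in~\cite{SZ}, and we do not locate the change of regime, which is
expected at $q=2$.

The lower bound comes from parity. In a disc with an odd number of strand ends on the
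boundary and one loose end inside, some strand must reach the loose end. Close to the
boundary, such a disc has almost the same law as an ordinary one. Parity arguments were
used to produce long loops by Kozma and Sidoravicius~\cite{KS} for the Lorentz mirror
model, and by Borga, Gwynne and Park~\cite{BGP} for meandric systems. They give a length
of the order of the distance travelled, which here would be $n^{1/4}$. To reach
$n^{3/4}$ we show that a strand needs about $r^3$ edges to travel a distance $r$. This
step follows an idea of Benjamini and Curien~\cite{BC}, who bounded the speed of the
random walk by peeling along it; see also~\cite{CM}. For large $q$ we combine the
counting of straight faces in~\cite{FT} with a decomposition along 2-edge-cuts, as is
done for two-particle irreducible graphs in~\cite{BCTV} and for block-weighted maps
in~\cite{FlSa}.

\section{Preliminaries}

This section fixes the notation and collects the known results that we use. The letters
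$c,C$ denote positive constants which may change from line to line. We write
\emph{w.h.p.} for ``with probability tending to $1$''.

\subsection{Planar MO-graphs as link diagrams}
A \emph{diagram} is a connected 4-regular planar map, rooted at a half-edge. Its
vertices are called \emph{crossings}. A \emph{strand} is a walk with distinct edges that
goes straight through each crossing. A \emph{component} is a closed strand, and its
\emph{length} is its number of edges, which is even. By~\cite[Section~2.3]{FT}, diagrams
are the rooted planar MO-graphs, and a diagram with $n$ crossings and $k$ components has
degree
\begin{equation}\label{eq:degree}
\delta=n/2+1-k\geq0.
\end{equation}
We denote by $L(D)$ the largest length of a component of $D$, and by $\lambda(D)$ the
length of the component of the root.

Let $Z_n(q)$ be the sum of $q^{k-1}$ over all diagrams with $n$ crossings. Let $D_{n,q}$
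be a random diagram drawn according to these weights, so that $D_n:=D_{n,1}$ is uniform.
The law of $D_{n,q}$ does not change if the root is moved to a uniform half-edge.

\subsection{Tangles}
A \emph{tangle with $p$ ports} is a connected planar map with one outer vertex of degree
$p$, carrying the root, and with all other vertices of degree $4$. We draw the outer
vertex as the boundary of a disc and call its half-edges \emph{ports}. Cutting the root
edge turns a diagram into a tangle with two ports. A \emph{legged tangle} has in addition
one inner vertex of degree $1$, the \emph{leg}. Its number of ports is odd.

We need some classical formulas~\cite{Tu1,CF,Cu}. For $l\geq1$, the number of tangles
with $2l$ ports and $n$ crossings is
\[
w(n,l)=l\binom{2l}{l}\frac{3^n\,(2n+l-1)!}{n!\,(n+l+1)!}.
\]
Put $C_l:=l\binom{2l}{l}2^l\sim8^l\sqrt{l/\pi}$. By Stirling's formula,
\begin{equation}\label{eq:w}
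w(n,l)\sim\frac{C_l\,12^n}{2\sqrt\pi\,n^{5/2}}\ \text{ if }l=o(\sqrt n),
\qquad
w(n,l)\leq C\,\frac{C_l\,12^n}{n^{5/2}}\ \text{ for all }n,l\geq1.
\end{equation}
Give weight $1/12$ to each crossing. The total weights of tangles with $2l$ ports and of
legged tangles with $2l-1$ ports are respectively
\begin{equation}\label{eq:WV}
W_l=\frac{2^{l+1}(2l)!}{l!\,(l+2)!}\sim\frac{2\cdot8^l}{\sqrt\pi\,l^{5/2}},
\qquad
V_l=2^{l-1}\binom{2l}{l}\sim\frac{8^l}{2\sqrt{\pi l}}.
\end{equation}
The normalized weights define the \emph{Boltzmann} laws. A Boltzmann tangle with $2l$
ports has $l(l+1)/2$ crossings on average.

\subsection{Peeling}\label{sec:peeling}
Peeling reveals a tangle step by step. At each moment the unrevealed part is itself a
tangle, called the \emph{hole}. In one step we choose a port of the hole, by a rule that
depends only on what has been revealed, and we reveal the edge at this port. There are
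two cases.
\begin{enumerate}
\item[(i)] The edge leads to a new crossing. The three other half-edges of that crossing
replace the chosen port.
\item[(ii)] The edge ends at another port and cuts the hole in two. One side is revealed
entirely, and the other becomes the hole. If the revealed side has $2k$ ports, then
$2k+2$ ports are removed. We call this a left or right \emph{gluing of size $k$},
according to the side that is revealed.
\end{enumerate}
A \emph{history} $\fh$ records the outcomes of finitely many steps, including the content
of the revealed sides. We write $v(\fh)$ for the number of crossings revealed and
$S(\fh)$ for the net change in the number of ports. The ports present at the start are
called \emph{original}.

We use the following two facts on the duals of the uniform infinite quadrangulations of
the plane and of the half-plane~\cite{Bu,Cu}. Both hold for every rule.

\smallskip
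\noindent\textbf{The plane.} Start from a hole with two ports. The formula
$\PP_\infty(\fh)=12^{-v(\fh)}C_l/C_1$, where $2l\geq2$ is the final number of ports,
defines a probability law on histories. Under this law, after $t$ steps, $t^{-2/3}l$ and
$t^{-4/3}v$ converge in distribution to positive finite random variables as
$t\to\infty$.

\smallskip
\noindent\textbf{The half-plane.} There is a random infinite tangle $H$ in the upper
half-plane, with ports indexed by $\ZZ$ and a translation invariant law, such that the
steps are independent and identically distributed when the bounded side of each gluing
is revealed. A new crossing has probability $2/3$. A left gluing and a right gluing of
size $k$ each have probability $\nu_k:=8^{-k-1}W_k\sim c\,k^{-5/2}$, and the revealed
side is Boltzmann. In other words,
\begin{equation}\label{eq:half}
\PP_H(\fh)=12^{-v(\fh)}\,8^{S(\fh)/2}.
\end{equation}
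Moreover $\sum_k\nu_k=1/6$ and $\sum_k(2k+2)\nu_k=2/3$.

\smallskip
Let $S_t$ and $v_t$ be the values of $S$ and $v$ after $t$ steps in $H$. When an
exploration stops early, we extend these sequences by independent steps. The walk $S_t$
is centered, its steps are at most $2$, and their negative tail is of order $x^{-3/2}$.
Hence $\EE\,e^{\theta S_1}\leq\exp(C\theta^{3/2})$ for $0\leq\theta\leq1$. Doob's
inequality with $\theta=c(x/t)^2$ gives
\begin{equation}\label{eq:upper}
\PP\Big(\max_{s\leq t}S_s\geq x\Big)\leq\exp(-c\,x^3/t^2)\qquad(x>0).
\end{equation}
With probability $1-O(A^{-3/2})$, none of the first $t$ steps is a gluing of size more
than $At^{2/3}$. Truncating at this size, and using Kolmogorov's and Markov's
inequalities, we see that
\begin{equation}\label{eq:tight}
t^{-2/3}\max_{s\leq t}|S_s|\quad\text{and}\quad t^{-4/3}v_t\quad\text{are tight.}
\end{equation}

When peeling $D_n$, we always reveal the side with fewer crossings. A history with
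$v<n/2$ crossings and $2l$ final ports then has probability
\begin{equation}\label{eq:finite}
w(n-v,l)/w(n,1),
\end{equation}
and given this history the hole is uniform among tangles with $n-v$ crossings and $2l$
ports.

\section{Existence of long components in uniform diagrams}\label{sec:long}

Our main result is the following.

\begin{theo}\label{theo:long}
As $n\to\infty$, w.h.p.\ $L(D_n)\geq n^{3/4}/(\log n)^4$.
\end{theo}

It is a consequence of a statement on tangles.

\begin{prop}\label{prop:tangle}
Let $l\to\infty$ with $l=o(\sqrt n)$, and put $T=\lfloor l^{3/2}/(\log l)^{15/4}\rfloor$.
Then w.h.p.\ a uniform tangle with $2l$ ports and $n$ crossings contains a strand with
$T$ edges. Moreover, this strand is revealed by a history with at most $l^2$ crossings.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:long}]
Peel $D_n$ for $\lfloor n^{3/4}/\log\log n\rfloor$ steps, with any rule. Under
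$\PP_\infty$ we have w.h.p.
\[
v=o(n),\qquad \sqrt n/(\log n)^{1/7}\leq l=o(\sqrt n).
\]
By~\eqref{eq:w} and~\eqref{eq:finite}, each such history has probability
$(1+o(1))\PP_\infty(\fh)$ in $D_n$, uniformly in $\fh$. So the same bounds hold w.h.p.\
in $D_n$. We apply Proposition~\ref{prop:tangle} to the hole and note that
$\frac3{14}+\frac{15}4<4$.
\end{proof}

To prove Proposition~\ref{prop:tangle} we work first in the half-plane. There, a
\emph{path} may turn freely at crossings, but it may meet the boundary only at its ends.

The \emph{sweep} from a finite interval $F_0$ of ports is the following exploration in
rounds. In round $k$ we repeatedly peel the rightmost remaining port of $F_{k-1}$, until
none is left. The ports created during the round and still present at its end form
$F_k$. From left to right, the hole thus always shows original ports, the remaining ports
of $F_{k-1}$, the ports created in the current round, and original ports again. The sweep
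has three elementary properties.
\begin{enumerate}
\item[(a)] An edge peeled in round $k$ is the last edge of a path from $F_0$ with at most
$k$ edges.
\item[(b)] After $k$ rounds, every path from $F_0$ with at most $k$ edges is revealed.
\item[(c)] If a path between two original ports is revealed, then so is every edge in the
bounded region that it cuts off.
\end{enumerate}
Indeed, (a) and (b) follow by induction, because after round $k$ the unrevealed
half-edges at revealed crossings are exactly the ports of $F_k$. Property (c) holds
because a bounded region is revealed as soon as it is created.

We need two lemmas, whose proofs are given in Sections~\ref{sec:paths}
and~\ref{sec:enclose}. The first says that distant ports are not joined by short paths.
The second says that a short strand is very likely to be enclosed by a much shorter path.

\begin{lem}\label{lem:paths}
Let $r,x\geq1$ be integers. The probability that $H$ has a path with at most $r$ edges
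from a port $\leq0$ to a port $\geq x$ is at most $Cr/\sqrt x$.
\end{lem}

\begin{lem}\label{lem:enclose}
Let $r,X\geq1$ and $1\leq s\leq T$ be integers. Let $B_s$ be the event that the strand of
$H$ starting at port $0$ has more than $s$ edges, and that no path with at most $r$ edges
joins a negative port to a positive port while avoiding the first $s$ crossings visited
by the strand. Then
\[
\PP(B_s)\leq\exp(-c\,X^3/T^2)+\exp(-c\,r/\sqrt X).
\]
\end{lem}

\subsection{Proof of Proposition~\ref{prop:tangle}}
Fix $0<\eta<1/4$, and define nested intervals of ports by
\[
I_a=\{i\in\ZZ:\ |i|\leq(1-a\eta)l\},\qquad a=1,2,3.
\]
Put $X=\lceil A\,T^{2/3}(\log l)^{1/3}\rceil$ and $r=\lceil A\sqrt X\log l\rceil$. The
constant $A$ is taken so large that the bound of Lemma~\ref{lem:enclose} is at most
$2l^{-3}$. Our choice of $T$ gives
\begin{equation}\label{eq:r}
r=O\big(\sqrt l/(\log l)^{1/12}\big).
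\end{equation}
Run $r$ rounds of the sweep from $I_2$. We call the resulting history $\fh$ \emph{good}
if it satisfies the following conditions.
\begin{enumerate}
\item[(G1)] No original port outside $I_1$ is removed.
\item[(G2)] We have $|S(\fh)|\leq l/(\log l)^{1/20}$ and $v(\fh)\leq l^2$.
\item[(G3)] For each $i\in I_3$, the strand from $i$, followed along revealed edges,
either reaches another original port or runs for at least $T$ edges.
\end{enumerate}

\begin{claim}\label{claim:good}
In $H$, the history is good w.h.p.
\end{claim}
\begin{proof}
The set $I_1\setminus I_2$ consists of two intervals of length about $\eta l$, and so does
$I_2\setminus I_3$. By Lemma~\ref{lem:paths} and~\eqref{eq:r}, w.h.p.\ no path with at
most $r$ edges joins two ports on opposite sides of one of these four intervals. We work
on this event.

If an original port outside $I_1$ is removed, then some peeled edge ends at such a port.
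By (a) this gives a forbidden path. So (G1) holds.

Put $t=3lr$, so that $t^{2/3}=O(l/(\log l)^{1/18})$. By~\eqref{eq:tight}, w.h.p.\
$\max_{s\leq t}|S_s|\leq l/(\log l)^{1/20}$ and $v_t\leq l^2$. By (G1), if round $k$
starts at a time $s\leq t$, then $|F_{k-1}|\leq|I_1|+S_s\leq3l$, so this round has at most
$3l$ steps. By induction the $r$ rounds are over by time $t$. This proves (G2).

Apply Lemma~\ref{lem:enclose} at every port $i\in I_3$ and for every $s\leq T$. These are
$O(l^{5/2})$ events, each of probability at most $2l^{-3}$, so w.h.p.\ none occurs. Let
the strand from $i$ have $m\leq\infty$ edges. If $m=1$, it is revealed in the first round.
Otherwise take $s=\min(T,m-1)$. There is a path with at most $r$ edges from a port $a<i$
to a port $b>i$ which avoids the first $s$ crossings of the strand. By planarity, the first
$s+1$ edges of the strand lie in the bounded region cut off by this path. Since the path is
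not forbidden, we have $a\in I_2$. By (b) and (c), these $s+1$ edges are revealed. This
proves (G3).
\end{proof}

We now compare $H$ with two finite models: the uniform tangle of the proposition, and the
Boltzmann legged tangle with $2l-1$ ports. In each of them, label consecutive ports by
$I_1$. For large $l$ some ports stay unlabelled.

Let $\fh$ be a good history, with $S=S(\fh)$ and $v=v(\fh)$. By (G1), it can be drawn on
the labelled ports. We say that a tangle \emph{begins with} $\fh$ if it is obtained by
filling the remaining hole. In the legged case, this means that the leg lies in the hole.
No tangle begins with two different good histories, because the side revealed at each
gluing must be the one without the unlabelled ports. In the two models, the probabilities
of beginning with $\fh$ are
\[
\frac{w(n-v,\,l+S/2)}{w(n,l)}\qquad\text{and}\qquad 12^{-v}\,\frac{V_{l+S/2}}{V_l}.
\]
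By (G2) we have $S=o(l)$ and $v=o(n)$. Comparing~\eqref{eq:w} and~\eqref{eq:WV}
with~\eqref{eq:half}, we obtain:

\begin{claim}\label{claim:same}
In both finite models, the probability of beginning with a good history $\fh$ is
$(1+o(1))\PP_H(\fh)$, uniformly in $\fh$.
\end{claim}

Parity enters at this point. In a legged tangle, the strand that starts at the leg can
only end at a port. The Boltzmann law is invariant under rotation of the ports, so this
port is uniform. It therefore lies in $I_3$ with probability $1-3\eta+o(1)$. By the two
claims, the legged tangle also begins w.h.p.\ with a good history. When both events occur,
the first alternative in (G3) is impossible for this port. The history then contains a
strand with $T$ edges.

Hence the good histories that contain a strand with $T$ edges have total probability at
least $1-3\eta-o(1)$ in the legged model. By Claim~\ref{claim:same}, the same is true in
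the uniform tangle. Since $\eta$ is arbitrary, Proposition~\ref{prop:tangle}
follows.\qed

\subsection{Proof of Lemma~\ref{lem:paths}}\label{sec:paths}
By monotone convergence it is enough to treat paths starting in $F_0=\{-a,\dots,0\}$, with
a bound independent of $a$. Run the sweep from $F_0$.

During round $k$, consider the net change in the number of ports on the right of what
remains of $F_{k-1}$. A new crossing adds $3$, a right gluing of size $m$ subtracts $2m+1$,
and a left gluing changes nothing. This is a random walk, run until the end of the round,
with mean step
\[
3\cdot\tfrac23-\sum_m(2m+1)\nu_m=\tfrac32>0.
\]
The negative tail of its steps is asymptotic to $cy^{-3/2}$. By Veraverbeke's
theorem~\cite{Ve}, the probability that such a walk ever goes down to $-y$ is of the order
of the integrated tail, that is, $O(y^{-1/2})$. Let $M_k$ be the number of positive
original ports removed in round $k$. We have shown that $\PP(M_k\geq y)\leq Cy^{-1/2}$, and
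so $\EE\min(M_k,x)\leq C\sqrt x$.

Suppose that a path with at most $r$ edges joins $F_0$ to a port $\geq x$. By (b), that
port is removed within $r$ rounds, and so are all the positive ports before it. Therefore
$\sum_{k\leq r}\min(M_k,x)\geq x$. Markov's inequality concludes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:enclose}}\label{sec:enclose}
We explore $H$ in two phases.

In the first phase we follow the strand from port $0$, and we peel whenever its next edge
is unrevealed. We stop when its first $s$ edges are revealed, or when it ends at an
original port. This takes at most $T$ steps. If the strand has ended, then $B_s$ fails, so
assume that it has not. Then no original port other than $0$ has been removed. Indeed, the
ports created so far form an interval, and a gluing between two of them removes only ports
of that interval. So the hole shows all the negative ports, then $1+S$ \emph{middle} ports,
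then all the positive ports. By~\eqref{eq:upper}, the probability that there are more than
$X$ middle ports is at most $\exp(-cX^3/T^2)$. Assume that there are at most $X$.

In the second phase, we call \emph{left ports} the negative original ports and all ports
created in this phase. The phase has $r$ rounds of $X$ steps each. At each step we peel the
rightmost left port among those that were present at the start of the round and have not
been removed. We stop, and declare success, when an edge is glued to a positive original
port.

Until then, at most $4X$ ports lie between the peeled port and port $1$: at most $3X$
created in the current round, and at most $X$ middle ports. So any right gluing of size at
least $2X$ is a success. Each step thus succeeds with conditional probability at least
$cX^{-3/2}$, and all $rX$ steps fail with probability at most $\exp(-cr/\sqrt X)$.

An edge peeled in round $k$ starts either at a negative original port, or at a crossing
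discovered in an earlier round of the second phase. Tracing back from the successful edge,
we find a path with at most $r$ edges from a negative port to a positive port. All its
crossings were discovered in the second phase, so it avoids the first $s$ crossings of the
strand. Hence $B_s$ fails.\qed

\section{The component of the root}

The long strand found above also gives information on the local limit.

\begin{coro}\label{coro:root}
There is $c>0$ such that, for all large $t$,
\[
\liminf_{N\to\infty}\PP\big(\lambda(D_N)\geq t\big)\geq\frac{c}{t^{1/3}(\log t)^{16/3}}.
\]
In particular, the component of the root has infinite mean length in the local limit.
\end{coro}
\begin{proof}
Choose $n$ of order $t^{4/3}(\log t)^{16/3}$ such that $n^{3/4}/(\log n)^4\geq3t$. By the
proof of Theorem~\ref{theo:long}, w.h.p.\ $D_n$ contains a strand $\sigma$ with $3t$ edges,
together with a connected open region $\Omega$ that avoids $\sigma$ and contains more than
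$n/2$ crossings. The region $\Omega$ is the final hole.

Move the root to a uniform half-edge and cut the root edge. For at least $t$ of the $4n$
choices, the first $t+1$ edges of the strand from the first port lie on $\sigma$. Peel
along this strand until these edges are revealed. The peeled edges avoid $\Omega$, so
$\Omega$ lies on the larger side of every gluing, and fewer than $n/2$ crossings are
revealed.

Let $E$ be the finite set of histories of this exploration that reveal $t+1$ edges of the
strand and fewer than $n/2$ crossings. We have shown that $E$ has probability at least
$t/(8n)$ in $D_n$. By~\eqref{eq:finite} and the upper bound in~\eqref{eq:w}, it follows
that $\PP_\infty(E)\geq ct/n$. Finally, the probability of $E$ in $D_N$ tends to
$\PP_\infty(E)$ as $N\to\infty$, and $E$ implies $\lambda\geq t$.
\end{proof}

\section{Prime diagrams of given degree}\label{sec:prime}

We now prepare the analysis of large weights. A diagram is \emph{prime} if no nonempty
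proper subset of its crossings is joined to the other crossings by only two edges. A
\emph{ring} is a component of length $4$ through four distinct crossings. We write
$j=2\delta$.

\begin{claim}\label{claim:rings}
In a prime diagram with $n\geq3$ crossings we have $j\geq2$, and the components that are
not rings have total length at most $6j$.
\end{claim}
\begin{proof}
By primality no edge is a loop. A component of length $2$ would thus be a circle through
two crossings. One of its sides would contain a crossing and be attached by two edges,
which is excluded.

A component of length $4$ with a self-crossing would contain a cycle of length $2$ that
turns at one crossing and goes straight at the other. An odd number of half-edges would
leave this cycle on each side. This is impossible, since all degrees are even.

So each component is a ring or has length $\ell\geq6$, and then $\ell\leq3(\ell-4)$.
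By~\eqref{eq:degree}, the sum of $\ell-4$ over all components is $2n-4k=2j-4$. Both
assertions follow.
\end{proof}

\begin{lem}\label{lem:prime}
There is a constant $C$ such that the number of prime diagrams with $n$ crossings and
degree $j/2$ is at most $C^{j+1}(5/4)^n$.
\end{lem}
\begin{proof}
We may assume $n\geq7$. Call a ring \emph{standard} if it meets only rings, and let $R$ be
such a ring. Two components always cross an even number of times. If $R$ met a single ring
four times, we would have $n=4$. So $R$ meets two rings $R_1$ and $R_2$, twice each. These
two are disjoint, since otherwise $n=6$.

The two other crossings of $R_i$ lie on one component, which is disjoint from $R$. They are
therefore on the same side of $R$. This side is the same for $R_1$ and $R_2$, since
otherwise the crossings on either side of $R$ would be attached by two edges only. The
other side of $R$ thus contains just one edge of $R_1$ and one edge of $R_2$. It consists
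of three faces, of degrees $2$, $4$ and $2$. We call the two faces of degree $2$
\emph{rungs}. Two standard rings that meet have a common rung.

It follows that each connected family of standard rings forms a \emph{ladder}, in which
rungs alternate with faces of degree $4$. If a ladder closes up, it is the whole diagram,
which is then determined by $n$ up to the choice of the root. Otherwise, shorten every
ladder to its two end rungs and one face between them. All the remaining crossings were on
components other than standard rings. By Claim~\ref{claim:rings} at most $6j$ rings are not
standard, so at most $6j+24j=30j$ crossings remain.

The shortened map is planar. Together with the positions of its ladders, it can therefore
be chosen in at most $C^{j+1}$ ways. The numbers of deleted rungs form a list of at most
$30j$ nonnegative integers with sum at most $n$. For a given number of ladders, there are
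at most $(6/5)^n\big(\sum_{i\geq0}(5/6)^i\big)^{30j}=(6/5)^n\,6^{30j}$ such lists. Finally
the root can be chosen in at most $4n$ ways.
\end{proof}

\begin{rk}
These ladders are the unbroken chains of types $L$ and $R$ of~\cite{FT}. The broken chains,
which dominate the enumeration at fixed degree, have been removed by passing to prime
planar diagrams.
\end{rk}

\section{Generating functions and asymptotic enumeration at large weight}

Lemma~\ref{lem:prime} makes it possible to sum over all degrees.

\begin{theo}\label{theo:short}
There is $q_0$ such that, for each $q\geq q_0$, there are positive constants
$c_q,\mu_q,A_q$ with
\[
Z_n(q)\sim c_q\,\mu_q^{\,n}\,n^{-3/2},
\qquad\text{and}\qquad L(D_{n,q})\leq A_q\log n\quad\text{w.h.p.}
\]
\end{theo}
\begin{proof}
Put $\varepsilon=q^{-1/2}$, so that $q^{k-1}=q^{n/2}\varepsilon^j$ by~\eqref{eq:degree}.
Define
\[
K(x,s)=1+\sum_{\text{diagrams}}\varepsilon^jx^ns^{\lambda},
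\qquad
\Psi(y,z)=1+\sum_{\text{prime diagrams}}\varepsilon^jy^nz^{\lambda},
\]
and put $G(x)=K(x,1)$ and $\Phi(y)=\Psi(y,1)$. Then $Z_n(q)=q^{n/2}[x^n]G(x)$.

Each diagram arises in exactly one way from a prime diagram by replacing every edge with a
tangle with two ports, possibly a bare edge. This is Tutte's decomposition around the
nonseparable core~\cite{Tu2}, read on the medial map. The parameters $n$ and $k-1$ are
additive in this substitution, hence so is $j$. Only the tangles inserted on the root
component contribute to $\lambda$. Therefore
\begin{equation}\label{eq:system}
G=\Phi(xG^2),\qquad K=\Psi(xG^2,\,sK/G).
\end{equation}

By Claim~\ref{claim:rings}, the only prime diagram with $j=0$ consists of two circles
crossing twice. Since $\lambda\leq2n$, Lemma~\ref{lem:prime} shows that for small
$\varepsilon$ the series $\Psi$ converges on the domain $|y|\max(1,|z|)^2\leq3/4$. On this
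domain we have, uniformly,
\[
\Psi(y,z)=1+y^2z^2+O(\varepsilon).
\]

The series $Y=xG^2$ satisfies $Y=x\Phi(Y)^2$, whose characteristic equation is
$2\tau\Phi'(\tau)=\Phi(\tau)$. At $\varepsilon=0$ this equation has the simple root
$1/\sqrt3<3/4$. For small $\varepsilon$ it thus has a root $\tau=1/\sqrt3+O(\varepsilon)$,
strictly inside the disc of convergence of $\Phi$. The coefficient of $y$ in $\Phi$ is
$2\varepsilon>0$, so $\Phi^2$ is aperiodic. By the singular inversion
theorem~\cite[Theorem~VI.6]{FS}, $Y$ has a unique dominant singularity, of square-root
type, at $\rho=\tau/\Phi(\tau)^2$, and $Y(\rho)=\tau$. Since $\Phi'(\tau)>0$, the series
$G=\Phi(Y)$ has a singularity of the same type. Hence
$[x^n]G\sim c_q\rho^{-n}n^{-3/2}$, which is the first assertion.

For the second assertion, let $f(z)=\Psi(\tau,z)/\Phi(\tau)$. This function is analytic
near $z=1$, with $f(1)=1$ and
\[
f'(1)=\frac{2\tau^2}{1+\tau^2}+O(\varepsilon)=\frac12+O(\varepsilon)<1.
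\]
So there are $\kappa>1$ and $s>1$ with $f(s\kappa)\leq\kappa$. Let $K_m$ be the part of
$K(\rho,s)$ that comes from at most $m$ crossings. We have $K_0=1\leq\kappa G(\rho)$. If
$K_m\leq\kappa G(\rho)$, then the decomposition~\eqref{eq:system} gives
\[
K_{m+1}\leq\Psi\big(\tau,\,sK_m/G(\rho)\big)\leq\Phi(\tau)f(s\kappa)\leq\kappa G(\rho).
\]
Hence $K(\rho,s)$ is finite, and
\[
\PP\big(\lambda(D_{n,q})\geq t\big)\leq s^{-t}\,\frac{K(\rho,s)\rho^{-n}}{[x^n]G}
\leq C\,n^{3/2}s^{-t}.
\]
By invariance under rerooting, $\PP(L(D_{n,q})\geq t)$ is at most $2n$ times this quantity.
It remains to take $t=3\log n/\log s$.
\end{proof}

\section{Concluding remarks and perspectives}

The straight faces of random planar MO-graphs behave in two different ways. For large $q$
they all have at most logarithmic length, and the melonic exponent survives the summation
over all degrees. For $q=1$ one of them has length at least $n^{3/4-o(1)}$.

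The exponent $3/4$ is probably not the true one. The field theory of loops with
crossings~\cite{NSSO}, which agrees with the scenario favored in~\cite{SZ}, suggests that
$L(D_n)=n^{1-o(1)}$. Section~\ref{sec:long} uses only that each crossing pairs up its four
half-edges. For random non-crossing pairings one gets the interfaces of critical
percolation, whose exponents~\cite{BLR} match our lower bounds. Going beyond $3/4$ should
therefore require an argument that uses the crossings. It would also separate, at $q=1$,
the two universality classes compared in~\cite{SZ}.

We have no nontrivial upper bound on $L(D_n)$. In particular, we do not know whether all
components are finite in the local limit. Finally, our comparison of even and odd tangles
relies on the exact formulas~\eqref{eq:w} and~\eqref{eq:WV}. A substitute for them at other
values of $q<2$ would be a first step towards the case of knot diagrams.

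\end{document}
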